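\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\FD}{\mathrm{FD}}
\newcommand{\DS}{\mathrm{DS}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tf}{\tilde{f}}

\begin{document}

\title{The nine types of harmonic Maass forms via a Cauchy integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Kudla showed that the Harish-Chandra module generated by a harmonic Maass form of integral weight is of one of nine types, and that every type occurs. We give a short, self-contained proof. The three difficult types all come from one absolutely convergent integral over the upper half-plane, and no analytic continuation, special functions, or duality theorems are needed. Each type is obtained in every weight in its range, by a scalar-valued form whenever this is possible. The same integral produces polyharmonic forms in the ten cases of Alfes, Burban, and Raum.
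\end{abstract}

\maketitle

\section{Introduction and statement of results}

A harmonic Maass form $f$ of weight $k\in\Z$ transforms like a modular form, is annihilated by the weight $k$ Laplacian, and may grow exponentially at the cusps. Its lift $\tf$ to $G:=\SL_2(\R)$ generates a $(\g,K)$-module $M(\tf)$, where $\g:=\mathfrak{sl}_2(\C)$ and $K:=\mathrm{SO}(2)$. Extending work of Schulze-Pillot \cite{SP}, Bringmann and Kudla \cite{BK} sorted these modules into nine types, recalled in Theorem~\ref{classification}. Their main theorem says that all nine occur, provided that vector-valued forms are admitted.

Six types are readily obtained from forms that are holomorphic on the upper half-plane $\HH$. The difficulty lies in the other three, and each has its own construction in \cite{BK}. Case II(b) rests on the continuation, functional equation, and central derivative of the incoherent Eisenstein series of \cite{KRY}. Case III(b) uses a vector-valued combination of derivatives of the non-holomorphic Eisenstein series of weight $2$. Case III(c) is realized in weight $4$, by differentiating a Poincar\'e series of Whittaker functions in its spectral parameter. Alfes, Burban, and Raum \cite{ABR} later treated all weights, as well as polyharmonic forms, by developing a theory of weight shifts for spectral families.

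We replace the three constructions by one formula. Let $h$ be a weakly holomorphic form of weight $2-k$, let $\Delta$ be the modular discriminant, and write $z=x+iy$. For a large integer $N$, the function
\begin{equation}\label{formula}
\widehat h(\tau):=\frac{i}{2\pi}\int_{\HH}\frac{\overline{h(z)}}{\tau-z}
\left(\frac{z-\bar z}{\tau-\bar z}\right)^{k+12N-1}\frac{\Delta(z)^N}{\Delta(\tau)^N}\,\frac{dx\,dy}{y^{k}}
\end{equation}
is a harmonic Maass form of weight $k$ whose image under the Bruinier--Funke operator $\xi_k$ is $h$. Convergence and growth follow from a single estimate, modularity from a change of variables, and harmonicity from the Cauchy--Pompeiu formula. If $h$ is scalar-valued with a pole at $\infty$, then $\widehat h$ is of type II(b) for $k=1$ and of type III(c) for $k>1$. If $h(\tau)=\binom{\tau}{1}^{\otimes(k-2)}$, then $\widehat h$ is of type III(b). This leads to Theorem~\ref{main}, which realizes every type in every weight in its range, and uses vector-valued forms only where they are unavoidable.

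The closest earlier work on the existence of $\widehat h$ is Theorem~3.7 of Bruinier and Funke \cite{BF}, stated for Weil representations and $k\ne1$. They twist by a large multiple of the cusps and apply the Dolbeault resolution and Serre duality. Our factor $\Delta^N$ is their twist, and the integral takes the place of the cohomology. Bruggeman \cite{Br} obtained lifts of arbitrary complex weight by perturbation theory, and Ehlen and Sankaran \cite{ES} inverted the lowering operator on forms of moderate growth. None of these results is used here. The kernel in \eqref{formula} is also not new. It is the half-plane version of a weighted Cauchy kernel for the $\bar\partial$-equation, cf.\ \cite{Ch,BA}. In the automorphic setting, such kernels occur in Petersson's meromorphic Poincar\'e series and in \cite{BCD}, and related Cauchy integrals occur as the potentials of Bers \cite{Bers}. Our contribution is to show that this kernel settles the three difficult cases at once. For the list of types and the six easy cases we follow the ideas of \cite{BK}, and we include the proofs.

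\begin{remark}
The examples of \cite{BK} carry arithmetic information in their Fourier coefficients. We are concerned only with existence, and do not compute the coefficients of \eqref{formula}.
\end{remark}

Finally, in Section~\ref{section.related}, we iterate the integral to obtain polyharmonic forms in all the cases of \cite{ABR}.

\section{Harmonic Maass forms}\label{section.forms}

Write $\tau=u+iv\in\HH$ and $q:=e^{2\pi i\tau}$, and let $\F$ be the standard fundamental domain for $\SL_2(\Z)$. For $m\in\N_0$, let $V_m$ be the space of symmetric tensors in $(\C^2)^{\otimes m}$, with its standard norm $|\cdot|$ and complex conjugation, and let $\rho(g)=\rho_m(g):=g^{\otimes m}$. This representation of $G$ commutes with conjugation and is unitary on $K$. The scalar-valued case is $m=0$. For $f:\HH\to V_m$ and $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$, put
$$
(f|_kg)(\tau):=j(g,\tau)^{-k}\rho(g)^{-1}f(g\tau),\qquad j(g,\tau):=c\tau+d.
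$$
For $\Gamma$ of finite index in $\SL_2(\Z)$, let $\A_k=\A_k(\Gamma,\rho_m)$ be the space of smooth functions $f:\HH\to V_m$ such that
\begin{enumerate}
\item $f|_k\gamma=f$ for all $\gamma\in\Gamma$;
\item for some $B>0$, the finitely many functions $f|_k\sigma$, $\sigma\in\SL_2(\Z)$, are $O(e^{Bv})$ on $\F$.
\end{enumerate}
Condition (2) is the usual condition of exponential growth at every cusp.\footnote{Multiplying $\sigma$ by translations shows that, as $v\to\infty$, the bound is uniform in $u\in\R$ if $m=0$, and uniform for bounded $u$ in general. For $m>0$ the condition in \cite{BK} must also be read in the latter sense, since the example given there for case I(a) is a polynomial in $\tau$.}

The raising and lowering operators
$$
R=R_k:=2i\frac{\partial}{\partial\tau}+\frac kv,\qquad L=L_k:=-2iv^2\frac{\partial}{\partial\bar\tau}
$$
intertwine $|_k$ with $|_{k+2}$ and $|_{k-2}$, respectively, and satisfy
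\begin{equation}\label{commutator}
RL-LR=k\qquad\text{in weight }k.
\end{equation}
A \emph{harmonic Maass form} of weight $k$ is an element of $\A_k$ annihilated by $\Delta_k:=-RL$.

For $f$ of weight $k$, set $f^*:=v^k\bar f$, a function of weight $-k$. Directly from the definitions,
\begin{equation}\label{star}
f^{**}=f,\qquad (f|_kg)^*=f^*|_{-k}g,\qquad L(f^*)=(Rf)^*,\qquad R(f^*)=(Lf)^*.
\end{equation}
In particular, $*$ maps $\A_k$ bijectively to $\A_{-k}$. In this notation, $\xi_kf=(Lf)^*$.

\section{Inverting the lowering operator}\label{section.integral}

We use the Cauchy--Pompeiu formula in the following form (see Theorem~1.2.2 of \cite{Ho}). If $\psi$ is smooth and compactly supported on $\C$, then
\begin{equation}\label{pompeiu}
\frac{\partial}{\partial\bar\tau}\left(\frac1\pi\int_\C\frac{\psi(z)}{\tau-z}\,dx\,dy\right)=\psi(\tau),
\end{equation}
and the integral is a smooth function of $\tau$.

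For $f:\HH\to V_m$, define
$$
\|f\|_k:=\sup_{g\in G}\big|(f|_kg)(i)\big|,
$$
so that $\|f|_kg\|_k=\|f\|_k$. Let $g_z:=y^{-1/2}\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right)$ and $t(z):=|z+i|^2/y\ge1$. The squares of the entries of $g_z^{\pm1}$ add up to $(|z|^2+1)/y\le t(z)$, so $\rho(g_z)^{\pm1}$ has operator norm at most $t(z)^{m/2}$. For $\kappa\in K$ we have $|(f|_kg_z\kappa)(i)|=y^{k/2}|\rho(g_z)^{-1}f(z)|$, and hence
\begin{equation}\label{compare}
t(z)^{-\frac m2}\,y^{\frac k2}\,|f(z)|\le\big|(f|_kg_z\kappa)(i)\big|\le t(z)^{\frac m2}\,y^{\frac k2}\,|f(z)|.
\end{equation}

\begin{lemma}\label{cauchy}
Let $w\ge m+4$ be an integer, and let $\phi:\HH\to V_m$ be smooth with $\|\phi\|_{w-2}<\infty$. Then
$$
T\phi(\tau):=\frac{i}{2\pi}\int_\HH C(\tau,z)\,\phi(z)\,\frac{dx\,dy}{y^2},\qquad
C(\tau,z):=\frac1{\tau-z}\left(\frac{z-\bar z}{\tau-\bar z}\right)^{w-1},
$$
converges absolutely and defines a smooth function on $\HH$. Moreover, for all $g\in G$,
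$$
(T\phi)|_wg=T(\phi|_{w-2}g),\qquad \|T\phi\|_w<\infty,\qquad LT\phi=\phi.
$$
\end{lemma}

\begin{proof}
By \eqref{compare}, $|\phi(z)|\le\|\phi\|_{w-2}\,t(z)^{m/2}y^{1-w/2}$. For $\tau$ in a compact subset of $\HH$ we have $|\tau-\bar z|\gg|z+i|$, and therefore
\begin{equation}\label{estimate}
\frac{|C(\tau,z)\phi(z)|}{y^2}\ll\frac{\|\phi\|_{w-2}\;t(z)^{\frac{m+4-w}2}}{|\tau-z|\,|z+i|^3}
\le\frac{\|\phi\|_{w-2}}{|\tau-z|\,|z+i|^3}.
\end{equation}
The right side is integrable with respect to $dx\,dy$. Thus $T\phi$ converges, and $|T\phi(i)|\le c\,\|\phi\|_{w-2}$ with $c$ independent of $\phi$.

The identity $gz_1-gz_2=(z_1-z_2)/(j(g,z_1)j(g,z_2))$ gives
$$
C(g\tau,gz)=j(g,\tau)^w\,j(g,z)^{2-w}\,C(\tau,z).
$$
Since $y^{-2}dx\,dy$ is invariant, the substitution $z\mapsto gz$ proves the first claim. The second follows, because
$$
\big|((T\phi)|_wg)(i)\big|=\big|T(\phi|_{w-2}g)(i)\big|\le c\,\|\phi\|_{w-2}.
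$$

Finally, let $U$ be an open disc with closure in $\HH$, and let $\chi\in C_c^\infty(\HH)$ equal $1$ near that closure. Since
$$
C(\tau,z)-\frac1{\tau-z}=-\sum_{r=0}^{w-2}\frac{(z-\bar z)^r}{(\tau-\bar z)^{r+1}},
$$
the function $C(\tau,z)-\chi(z)/(\tau-z)$ is continuous on $U\times\HH$ and holomorphic in $\tau$. It equals $C(\tau,z)$ for $z$ outside a compact set, so by \eqref{estimate} its integral against $y^{-2}\phi$ is holomorphic on $U$. Hence $T\phi$ differs on $U$ by a holomorphic function from the expression in parentheses in \eqref{pompeiu}, with $\psi=\frac i2y^{-2}\chi\phi$. It is therefore smooth on $U$, and there $LT\phi=-2iv^2\psi=\phi$.
\end{proof}

\begin{proposition}\label{surjective}
For every $k\in\Z$, every $\phi\in\A_{k-2}$ equals $Lf$ for some $f\in\A_k$.
\end{proposition}

\begin{proof}
Let $B$ be as in condition (2) for $\phi$, and choose $N\in\N$ with $2\pi N>B$ and $w:=k+12N\ge m+4$. The function $\Delta=q\prod_{n\ge1}(1-q^n)^{24}$ has no zeros in $\HH$, and on $\F$ we have $|\Delta(\tau)|\asymp e^{-2\pi v}$ and $t(\tau)\asymp v$. Write any $g\in G$ as $\sigma g_\tau\kappa$ with $\sigma\in\SL_2(\Z)$, $\tau\in\F$, and $\kappa\in K$. Then \eqref{compare}, applied to $\Delta^N\cdot(\phi|_{k-2}\sigma)$, gives
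$$
\big|((\Delta^N\phi)|_{w-2}g)(i)\big|\ll v^{\frac{m+w-2}2}e^{(B-2\pi N)v}\ll1.
$$
So Lemma~\ref{cauchy} applies to $\Delta^N\phi$. Put $F:=T(\Delta^N\phi)$ and $f:=\Delta^{-N}F$. Then $f$ is smooth and $\Gamma$-invariant of weight $k$, and $Lf=\phi$ because $L$ commutes with multiplication by holomorphic functions. On $\F$, \eqref{compare} gives $|(F|_w\sigma)(\tau)|\ll\|F\|_w\,v^{(m-w)/2}\ll1$, whence $f|_k\sigma=O(e^{2\pi Nv})$.
\end{proof}

\section{The classification}\label{section.classification}

The lift of a function $f$ of weight $k$ is $\tf(g):=j(g,i)^{-k}f(gi)$, and $M(\tf)$ is the $(\g,K)$-module it generates under right translation. As is standard, $\g$ has a basis $H,X_+,X_-$, with $H$ spanning the complexified Lie algebra of $K$, such that
$$
H\tf=k\tf,\qquad X_+\tf=\widetilde{Rf},\qquad X_-\tf=\widetilde{Lf}.
$$
For $\mu\in\N_0$, let $\DS^+(\mu)$ be the irreducible module of lowest weight $\mu+1$, and $\DS^-(\mu)$ the one of highest weight $-\mu-1$. These are the discrete series for $\mu>0$ and their limits for $\mu=0$. For $\mu>0$, let $\FD(\mu)$ be the irreducible module of dimension $\mu$.

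The following statement involves neither modularity nor growth. It thus applies to harmonic Maass forms for any finite dimensional representation of $\Gamma$.

\begin{theorem}[Bringmann--Kudla]\label{classification}
Let $f\ne0$ satisfy $\Delta_kf=0$, and put $\mu:=|k-1|$. Then $f$ falls into exactly one of the following cases, and the case and the weight determine $M(\tf)$ up to isomorphism.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{lll|l}
\text{\rm case}&\text{\rm weight}&\text{\rm conditions}&\text{\rm layers of }M(\tf)\\ \hline
\text{\rm I(a)}&k<1&Lf=0,\ R^{1-k}f=0&\FD(\mu)\\
\text{\rm I(b)}&&Lf=0,\ R^{1-k}f\ne0&\FD(\mu);\ \DS^+(\mu)\\
\text{\rm I(c)}&&Lf\ne0,\ R^{1-k}f=0&\FD(\mu);\ \DS^-(\mu)\\
\text{\rm I(d)}&&Lf\ne0,\ R^{1-k}f\ne0&\FD(\mu);\ \DS^+(\mu)\oplus\DS^-(\mu)\\ \hline
\text{\rm II(a)}&k=1&Lf=0&\DS^+(0)\\
\text{\rm II(b)}&&Lf\ne0&\DS^+(0);\ \DS^-(0)\\ \hline
\text{\rm III(a)}&k>1&Lf=0&\DS^+(\mu)\\
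\text{\rm III(b)}&&Lf\ne0,\ L^kf=0&\DS^+(\mu);\ \FD(\mu)\\
\text{\rm III(c)}&&L^kf\ne0&\DS^+(\mu);\ \FD(\mu);\ \DS^-(\mu)
\end{array}
$$
The layers are the successive quotients of a filtration, listed from the top quotient down to the bottom submodule, and the extensions do not split.
\end{theorem}

\begin{proof}
For $r\in\N_0$ put $f_{k+2r}:=R^rf$ and $f_{k-2r}:=L^rf$. Starting from $RLf=0$, induction with \eqref{commutator} gives, for $r\ge1$,
\begin{equation}\label{ladder}
Lf_{k+2r}=r(1-k-r)\,f_{k+2r-2},\qquad Rf_{k-2r}=(r-1)(k-r)\,f_{k-2r+2}.
\end{equation}
So the nonzero $\tf_\ell$ form a basis of $M(\tf)$, and the module is determined by $k$ and the set of $\ell$ with $f_\ell\ne0$.

Divide $k+2\Z$ into the ranges $\ell<-\mu$, $|\ell|<\mu$, and $\ell>\mu$, the middle one being empty if $k=1$. A coefficient in \eqref{ladder} vanishes exactly when the two weights involved lie in different ranges. Hence in each range either all $f_\ell$ vanish or none does, and the operators can cross a boundary between ranges only in the direction away from $k$. This gives the filtration. Within a surviving range every step is invertible, so that range contributes the irreducible subquotient $\DS^-(\mu)$, $\FD(\mu)$, or $\DS^+(\mu)$, respectively.

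If $k<1$, then $k$ lies in the middle range, and the outer ranges are tested by $Lf$ and $R^{1-k}f$. If $k\ge1$, then $k$ lies in the upper range, and the ranges below it are tested by $Lf$ and $L^kf$. This yields the table. A submodule that maps onto the top layer contains $\tf$ and is thus all of $M(\tf)$, so there is no splitting. The same argument applies to the submodule generated by $\tf_{k-2}$ in case III(c).
\end{proof}

\begin{remark}
The principal series $I(1-k)$ has a basis of weight vectors $\phi_\ell$, $\ell\in k+2\Z$, with $X_\pm\phi_\ell=\frac12(2-k\pm\ell)\phi_{\ell\pm2}$. Since $X_+X_-\phi_k=0$, the proof applies to $\phi_k$. It shows that the module in case I(d) is $I(1-k)$, those in cases I(a)--(c) are its quotients, and the one in case III(b) is the submodule generated by $\phi_k$, as in \cite{BK}.
\end{remark}

We can now state the main theorem of \cite{BK}, in a form that specifies the weight, group, and representation.

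\begin{theorem}\label{main}
Let $k\in\Z$, and let $\Gamma=\SL_2(\Z)$ if $k$ is even and $\Gamma=\Gamma_1(3)$ if $k$ is odd. Every case listed for $k$ in Theorem~\ref{classification} is realized by a harmonic Maass form of weight $k$ for $\Gamma$. One can take the representation $\rho_{-k}$ in case {\rm I(a)}, the representation $\rho_{k-2}$ in case {\rm III(b)}, and the trivial representation in all other cases.
\end{theorem}

\section{Examples}\label{section.examples}

We prove Theorem~\ref{main}, starting from two families of functions that are holomorphic on $\HH$, and hence harmonic.

First, choose $n\ge1$ with $k+12n\ge3$, let $\Gamma_\infty$ be the stabilizer of $\infty$ in $\Gamma$, and divide a holomorphic Eisenstein series by $\Delta^n$:
$$
h_k(\tau):=\Delta(\tau)^{-n}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}j(\gamma,\tau)^{-k-12n}=q^{-n}+O(q^{1-n}).
$$
This is a scalar-valued weakly holomorphic form of weight $k$, and $h_{2-k}$ is defined for the same $\Gamma$. The operator $R^r$ is $(2i\,\partial_\tau)^r$ plus a linear combination of the $v^{s-r}\partial_\tau^s$ with $s<r$. Applying it to the $q$-expansions at the cusps, we see that $R^rh_k$ has at most exponential growth, and that $q^nR^rh_k\to(4\pi n)^r$ as $v\to\infty$. Thus
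\begin{equation}\label{nonzero}
0\ne R^rh_k\in\A_{k+2r}\qquad\text{for all }r\in\N_0.
\end{equation}

Second, let $p_m(\tau):=\binom\tau1^{\otimes m}$; this is the example that \cite{BK} takes from Verdier \cite{Ve}. From $g\binom\tau1=j(g,\tau)\binom{g\tau}1$ we get $p_m|_{-m}g=p_m$ for all $g\in G$, so $p_m\in\A_{-m}(\Gamma,\rho_m)$. Its lift is $\rho(g)p_m(i)$, whose right translates lie in the finite dimensional space of functions $g\mapsto\rho(g)a$, $a\in V_m$. The only finite dimensional case of Theorem~\ref{classification} is I(a), and so
\begin{equation}\label{zero}
R^{m+1}p_m=0.
\end{equation}

\subsection{Case I: $k<1$}
Put $m:=-k$. We have just seen that $p_m$ realizes I(a), and $h_k$ realizes I(b) by \eqref{nonzero}. As in \cite{BK}, consider the flip $f:=(R^mh_k)^*\in\A_k$. By \eqref{ladder},
\begin{equation}\label{updown}
LR^{m+1}h_k=0,\qquad L^{m+1}R^mh_k=(m!)^2\,Lh_k=0.
\end{equation}
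Hence \eqref{star} and \eqref{nonzero} give
$$
Lf=(R^{m+1}h_k)^*\ne0,\qquad RLf=0,\qquad R^{m+1}f=0.
$$
So $f$ is harmonic and realizes I(c). Finally $h_k+f$ realizes I(d), since its images under $L$ and $R^{m+1}$ are $Lf$ and $R^{m+1}h_k$.

\subsection{Cases II and III: $k\ge1$}
The form $h_k$ realizes II(a) if $k=1$ and III(a) if $k>1$. For any holomorphic $h\ne0$ in $\A_{2-k}$, Proposition~\ref{surjective} provides $\widehat h\in\A_k$ with $L\widehat h=h^*\ne0$; this is the function \eqref{formula}. By \eqref{star},
$$
RL\widehat h=(Lh)^*=0,\qquad L^k\widehat h=(R^{k-1}h)^*.
$$
In particular, $\widehat h$ is a harmonic Maass form. For $h=h_{2-k}$ we have $L^k\widehat h\ne0$ by \eqref{nonzero}, which gives II(b) if $k=1$ and III(c) if $k>1$. For $k>1$ and $h=p_{k-2}$ we have $L^k\widehat h=0$ by \eqref{zero}, which gives III(b). This completes the proof of Theorem~\ref{main}. \qed

\begin{remark}
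Our examples are scalar-valued except in case I(a) with $k<0$ and case III(b) with $k>2$. These exceptions are forced \cite{SP,BK}. Indeed $f$, respectively $L^{k-1}f$, is then a nonzero holomorphic form of some weight $-m<0$ annihilated by $R^{m+1}$. By Bol's identity $R^{m+1}=(2i\,\partial_\tau)^{m+1}$ in weight $-m$, it is a polynomial in $\tau$. If it were scalar-valued, the translations in $\Gamma$ would force it to be constant, and a nonzero constant has weight $0$.
\end{remark}

\section{Some polyharmonic examples}\label{section.related}

By Proposition~\ref{surjective} and \eqref{star}, every element of $\A_k$ equals $R\phi$ for some $\phi\in\A_{k-2}$. A second application of the proposition shows that
\begin{equation}\label{laplace}
\text{every element of $\A_k$ equals $\Delta_kf$ for some $f\in\A_k$.}
\end{equation}

A form $f\in\A_k$ is \emph{polyharmonic of exact depth} $d$ if $\Delta_k^df\ne0$ and $\Delta_k^{d+1}f=0$. For $d\ge1$, the classification in \cite{ABR} has ten cases, described by vanishing conditions. They are given by the type of the harmonic function $\Delta_k^df$, except that type III(a) splits in two according to whether $L^k\Delta_k^{d-1}f$ vanishes. We do not reprove that classification, but the accompanying existence result, Theorem~C of \cite{ABR}, now follows quickly.

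\begin{corollary}
For every $d\ge1$, each of these ten cases occurs in exact depth $d$ and in every weight in its range.
\end{corollary}

\begin{proof}
By \eqref{laplace}, we may prescribe $\Delta_k^df$ to be any of the forms in Section~\ref{section.examples}. It remains to obtain both halves of III(a). Let $k>1$ and $h:=h_{2-k}$, and choose $F\in\A_k$ with $LF=R^{k-2}h$. By \eqref{nonzero} and \eqref{updown} in weight $2-k$, the function $\Delta_kF=-R^{k-1}h$ is nonzero and holomorphic, and $L^kF=0$. The form $F+\widehat h$ has the same image under $\Delta_k$, but $L^k(F+\widehat h)\ne0$. Now take preimages of $F$ and $F+\widehat h$ under $\Delta_k^{d-1}$.
\end{proof}

\end{document}
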